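# The sharp uniqueness class for Fokker–Planck equations on Hilbert spaces with measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fokker–Planck equation associated with $dX=(AX+F(t,X))\,dt+\sqrt C\,dW$ on a Hilbert space, where $F$ is only Borel. Bogachev, Da Prato and Röckner proved uniqueness for boundedly invertible $C$, among solutions $\mu$ for which $F$ satisfies a weighted $L^2(\mu)$ condition. We remove the invertibility assumption and the weights, and we find the exact threshold. If the Ornstein–Uhlenbeck semigroup has a gradient bound of order $t^{-\theta}$ with $\theta<1$, and $p=1/(1-\theta)$, then at most one solution satisfies $\mu(|F|>n)=o(n^{-p})$. The exponent $p$ is optimal for every pair $(A,C)$ for which the gradient bound is sharp, and $o$ cannot be replaced by $O$. We also prove uniqueness in law for the stochastic equation under the condition $\int_0^T|F(t,X_t)|^p\,dt<\infty$ a.s.

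## 1. Introduction

### 1.1. Setting

Let $H\ne\{0\}$ be a real separable Hilbert space. Let $A$ generate a $C_0$-semigroup $S_t$ on $H$, and let $C\in L(H)$ be symmetric and nonnegative. Our only standing assumption is that
$$Q_t=\int_0^tS_rCS_r^*\,dr$$
is of trace class for all $t>0$.

Let $D=D(A^*)$ with the graph norm, and let $H_{-1}\supset H$ be its dual. The drift is a Borel map $F:[0,T]\times H\to H_{-1}$. A drift defined only on a Borel subset is extended by zero. In [1] the drift is $H$-valued.

As in [1], the test functions are (the real and imaginary parts of)
$$u(t,x)=a(t)e^{i\langle x,\ell(t)\rangle},\qquad a\in C^1([0,T]),\quad a(T)=0,\quad \ell\in C^1([0,T];D),$$
and
$$L_0u=\partial_tu+\tfrac12\operatorname{Tr}(CD_x^2u)+\langle x,A^*D_xu\rangle+\langle F,D_xu\rangle .$$
A *solution* with initial law $\zeta$ is a measure $\mu=\mu_t(dx)\,dt$, where $(\mu_t)$ is a probability kernel, such that every test function satisfies $L_0u\in L^1(\mu)$ and
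$$\int u(t,\cdot)\,d\mu_t=\int u(0,\cdot)\,d\zeta+\int_0^t\!\!\int L_0u\,d\mu_r\,dr\quad\text{for a.e. }t. \tag{1}$$
We say that *$L^q$-uniqueness holds* for $(A,C)$ if, for every $H$-valued Borel $F$ and every $\zeta$, at most one solution has $|F|\in L^q(\mu)$.

For $v\in H_{-1}$ and $r>0$ define
$$|\Lambda_rv|=\sup\{\langle v,S_r^*\ell\rangle:\ \ell\in D,\ \langle Q_r\ell,\ell\rangle\le1\}\in[0,\infty].$$
When finite, this is the norm of $Q_r^{-1/2}S_rv$. Put
$$k(r)=\sup_{v\in H,\,|v|\le1}|\Lambda_rv|,\qquad K(h)=\int_0^hk(r)\,dr .$$
Thus $k(r)=\|Q_r^{-1/2}S_r\|$ is the usual gradient bound for the Ornstein–Uhlenbeck semigroup. Hypothesis 3.1 of [1] implies $K<\infty$.

### 1.2. Previous results

The main theorem of Bogachev, Da Prato and Röckner [1, Theorem 4.1] assumes their Hypothesis 3.1 and $C^{-1}\in L(H)$. It gives uniqueness among solutions with
$$\int\big(|x|^4+|F|^2+|x|^4|F|^2\big)\,d\mu<\infty .$$

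Bogachev, Da Prato, Röckner and Shaposhnikov [2, Theorem 2.3 and Example 2.1] removed the weights in a coordinate setting. For diagonal $A$ and $C$ and a general measurable drift, their condition is $|C^{-1/2}F|\in L^2(\mu)$, together with square integrability of each coordinate of the linear term. A finite-dimensional result of the same type is due to Porretta [3]. The probabilistic counterpart is the Girsanov condition $\int_0^T|C^{-1/2}F(t,X_t)|^2dt<\infty$ a.s. [4, Chapter 7]. These conditions force $F$ to take values in $\sqrt C\,H$.

The other criteria in [1, 2] require structure on the drift, such as monotonicity, triangular form, or suitable smooth approximations. They also allow zero noise or variable diffusion coefficients, and we do not claim to contain them.

For drifts with values outside $\sqrt C\,H$, Kunze [5] proved weak well-posedness of the stochastic equation for *bounded* measurable autonomous $F$, under an integrable gradient bound. Bertacco, Orrieri and Scarpa [6] proved weak uniqueness for drifts acting between fractional domains of a self-adjoint $A$. Their drifts are bounded and measurable, or locally bounded and weakly continuous.

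I know of no earlier uniqueness theorem for general measurable drifts with values outside $\sqrt C\,H$ that assumes only a finite moment of the drift.

### 1.3. New results

For $0<h\le T$ put
$$\|v\|_h=\int_0^h|\Lambda_rv|\,dr,\qquad \vartheta_h(t,x)=\frac1h\big(2\|F(t,x)\|_h-1\big)_+ .$$
We write $\|\sigma\|_{TV}=\sup_{|\psi|\le1}\int\psi\,d\sigma$.

**Theorem 1.** *Let $\mu^1,\mu^2$ be solutions with the same drift $F$ and initial laws $\zeta^1,\zeta^2$. Then for a.e. $t$,*
$$\|\mu^1_t-\mu^2_t\|_{TV}\le\|\zeta^1-\zeta^2\|_{TV}+\liminf_{h\to0}\int\vartheta_h\,d(\mu^1+\mu^2).$$

**Corollary 2.** *Fix $F$ and $\zeta$.*

**(a)** *Let $F$ be $H$-valued, let $k(t)\le ct^{-\theta}$ on $(0,T]$ with $\theta\in[\frac12,1)$, and put $p=1/(1-\theta)$. Then at most one solution satisfies*
$$\mu(|F|>n)=o(n^{-p})\qquad(n\to\infty). \tag{2}$$
*In particular, $L^p$-uniqueness holds. If $C^{-1}\in L(H)$, this applies with $p=2$.*

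**(b)** *More generally, suppose that for some Borel functions $\rho_j\ge0$ and exponents $\theta_j\in(0,1)$,*
$$|\Lambda_rF(t,x)|\le\sum_{j=1}^Jr^{-\theta_j}\rho_j(t,x),\qquad 0<r\le T. \tag{3}$$
*Put $p_j=1/(1-\theta_j)$. Then at most one solution satisfies $\mu(\rho_j>n)=o(n^{-p_j})$ for all $j$.*

**(c)** *If $K<\infty$, $1<q<\infty$ and $\int_0^TK(h)^{-q}\,dh=\infty$, then $L^q$-uniqueness holds.*

Part (a) contains [1, Theorem 4.1]. Even for $C=I$, condition (2) is strictly weaker than square integrability.

Call $(A,C)$ *diagonal* if $Ae_j=-\lambda_je_j$ and $Ce_j=c_je_j$ for an orthonormal basis $(e_j)$, finite or infinite, with $\lambda_j\ge0$ and $c_j>0$.

**Theorem 3 (optimality).** *Let $\theta\in[\frac12,1)$ and $p=1/(1-\theta)$.*

**(a)** *Let $(A,C)$ be any pair with $k(t)\ge ct^{-\theta}$ on $(0,T]$, where $c>0$. There is an $H$-valued Borel drift with*
$$|F(t,x)|\le c'\,t^{-1/p}\log(2T/t)$$
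*for which (1) has two different solutions with initial law $\delta_0$. Consequently, if $k(t)\asymp t^{-\theta}$, then $L^q$-uniqueness holds if and only if $q\ge p$.*

**(b)** *Let $(A,C)$ be diagonal, with $k<\infty$ and $\int_0^T(tk(t))^{-1}dt<\infty$. There are an $H$-valued Borel drift and solutions $\mu^+,\mu^-$ with initial law $\delta_0$ such that $\mu_t^+\perp\mu_t^-$ for all $t>0$ and*
$$\|F(t,\cdot)\|_{L^q(\mu_t^\pm)}\le\frac{c_q}{t\,k(t)}\qquad\text{for all }1\le q<\infty .$$
*If moreover $k(t)\ge ct^{-\theta}$, then $\mu^\pm(|F|>n)=O(n^{-p})$.*

Thus $o$ cannot be replaced by $O$ in (2). Part (b) also shows that the integral condition in Corollary 2(c) is necessary and sufficient for diagonal pairs with $K(t)\le c\,tk(t)<\infty$.

Our last result concerns the stochastic equation. Let $W$ be a cylindrical Wiener process on a filtered probability space. Let $b$ be a progressively measurable $H_{-1}$-valued process with a.s. integrable paths. A progressively measurable $H$-valued process $X$ on $[s,T]$ *has drift $b$* if, for each $t\in[s,T]$ and $\ell\in D$, almost surely
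$$\langle X_t,\ell\rangle=\langle X_s,S^*_{t-s}\ell\rangle+\int_s^t\langle b_r,S^*_{t-r}\ell\rangle\,dr+\int_s^t\langle\sqrt C S^*_{t-r}\ell,dW_r\rangle. \tag{4}$$
It is a *mild solution* if $b_r=F(r,X_r)$. Different solutions may be defined on different probability spaces.

**Theorem 4.** *Consider mild solutions on $[0,T]$ for which $\int_0^T\vartheta_h(t,X_t)\,dt\to0$ in probability as $h\to0$. Any two of them with the same initial law have the same finite-dimensional distributions.*

*Under (3), this class contains every mild solution with $\int_0^T\rho_j(t,X_t)^{p_j}dt<\infty$ a.s. for all $j$. In the setting of Corollary 2(a), it suffices that $\int_0^T|F(t,X_t)|^p\,dt<\infty$ a.s.*

**Method.** As in [1, 2], we test against the solution of an approximate backward equation. The nondegenerate theorems there estimate its gradient by an energy identity, which controls only $\sqrt C\,D_xu$. We instead use a supremum bound from Duhamel's formula, familiar for bounded drifts (see [5]), and track its dependence on a truncation level. In the setting of Corollary 2(a), truncating $F$ at height $n$ gives a gradient of size $O(n^{p-1})$. The truncation error is $\int(|F|-n)_+\,d\mu=o(n^{1-p})$, so the product of the two tends to zero.

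### 1.4. Example: the heat equation with coloured noise

Let $A$ be the Dirichlet Laplacian on a smooth bounded domain in $\mathbb R^d$. Let $C=(-A)^{-\gamma}$ with $\gamma\ge0$ and $\gamma>d/2-1$. Then
$$|\Lambda_rv|^2=\sum_j\frac{2\lambda_j^{1+\gamma}}{e^{2\lambda_jr}-1}\langle v,e_j\rangle^2 .$$
For $0\le\gamma+2\beta<1$ this gives $|\Lambda_rv|\le c\,r^{-(1+\gamma+2\beta)/2}|(-A)^{-\beta}v|$. By Corollary 2(b), at most one solution satisfies
$$|(-A)^{-\beta}F|\in L^{2/(1-\gamma-2\beta)}(\mu).$$
The known condition $|C^{-1/2}F|\in L^2(\mu)$ is the endpoint $\beta=-\gamma/2$ of this scale.

If $\gamma<1$, Weyl's law gives $k(t)\asymp t^{-(1+\gamma)/2}$. Hence $L^q$-uniqueness holds exactly when $q\ge2/(1-\gamma)$. This covers $d=2,3$, where no boundedly invertible $C$ makes $Q_t$ trace class, so that [1, Theorem 4.1] never applies.

## 2. Preliminaries

Let $V=\{v\in H_{-1}:\|v\|_T<\infty\}$.

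**Lemma 5.**

1. *The function $|\Lambda_rv|$ is lower semicontinuous in $(r,v)\in(0,\infty)\times H_{-1}$ and nonincreasing in $r$. In particular,*
$$h|\Lambda_hv|\le\|v\|_h\le\|v\|_T\le (T/h)\|v\|_h. \tag{5}$$
2. *For $v\in V$ and $r>0$ there is a vector $\Lambda_rv\in\overline{Q_r^{1/2}H}$, linear in $v$ and of norm $|\Lambda_rv|$, such that $S_rv:=Q_r^{1/2}\Lambda_rv$ satisfies $\langle S_rv,\ell\rangle=\langle v,S_r^*\ell\rangle$ for $\ell\in D$. Moreover $S_{r+s}v=S_sS_rv$ and $\int_0^T|S_rv|\,dr<\infty$.*
3. *The space $(V,\|\cdot\|_T)$ is a separable normed space. A Borel map into $H_{-1}$ with values in $V$ is Borel as a map into $V$.*

*Proof.* (1) By scaling $\ell$,
$$|\Lambda_rv|=\sup_{\ell\in D}\frac{\langle v,S_r^*\ell\rangle}{1+|Q_r^{1/2}\ell|},$$
which is a supremum of continuous functions. The identity $Q_{r+s}=Q_s+S_sQ_rS_s^*$ gives $|Q_r^{1/2}S_s^*\ell|\le|Q_{r+s}^{1/2}\ell|$. Hence $|\Lambda_{r+s}v|\le|\Lambda_rv|$.

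(2) By monotonicity, $|\Lambda_rv|<\infty$ for every $r>0$. Apply the Riesz theorem to the functional $Q_r^{1/2}\ell\mapsto\langle v,S_r^*\ell\rangle$. The semigroup identity follows by testing against $\ell\in D$. For $r\le T$ we have $|S_rv|\le\|Q_T\|^{1/2}|\Lambda_rv|$.

(3) If $\|v\|_T=0$, then $\langle v,S_r^*\ell\rangle=0$ for all $r>0$ and $\ell\in D$, so $v=0$. The map
$$r\mapsto\Lambda_rv=\lim_{\varepsilon\downarrow0}(Q_r+\varepsilon)^{-1/2}S_rv$$
is measurable. Thus $V$ embeds isometrically in the separable space $L^1(0,T;H)$. Balls of $V$ are Borel in $H_{-1}$ by part 1, and every open subset of $V$ is a countable union of balls. ∎

Let $N_r$ be the centred Gaussian measure with covariance $Q_r$. For bounded Borel $\phi$ put $R_r\phi(x)=\int\phi(S_rx+y)\,N_r(dy)$. For $v\in V$ and $r>0$ define
$$\partial_vR_r\phi(x)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\int\phi(S_rx+\varepsilon S_rv+y)\,N_r(dy).$$
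By the Cameron–Martin theorem [7, Chapter 2], the translate of $N_r$ by $\varepsilon S_rv$ has density $\exp(\varepsilon\hat v-\frac12\varepsilon^2|\Lambda_rv|^2)$. Here $\hat v$ is a centred Gaussian variable of variance $|\Lambda_rv|^2$, depending linearly on $v$. So the derivative exists and equals $\int\phi(S_rx+y)\hat v(y)\,N_r(dy)$.

In particular, $\phi\mapsto\partial_vR_r\phi(x)$ is integration against a finite signed measure. It is linear in $v$, and
$$|\partial_vR_r\phi(x)|\le|\Lambda_rv|\,\|\phi\|_\infty,\qquad \partial_vR_r(R_s\phi)=\partial_vR_{r+s}\phi. \tag{6}$$
The second identity follows directly from the definition. As a limit of difference quotients, $\partial_vR_r\phi(x)$ is jointly Borel in $(r,x,v)$ and in any parameter on which $\phi$ depends in a jointly Borel way.

For $E_\ell(x)=e^{i\langle x,\ell\rangle}$ with $\ell\in D$,
$$R_rE_\ell=e^{-\frac12\langle Q_r\ell,\ell\rangle}E_{S_r^*\ell},\qquad \partial_vR_rE_\ell=i\langle v,S_r^*\ell\rangle R_rE_\ell. \tag{7}$$

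Call $G:[0,T]\times H\to V$ *$h$-admissible* if $\|G(t,x)\|_h\le\frac12$ everywhere and $G=\sum_jg_jv_j$ is a finite sum, with $v_j\in V$ and bounded Lipschitz real functions $g_j$.

For $V$-valued $F$ put $F_h=F/\max(1,2\|F\|_h)$. Then
$$\|F_h\|_h\le\tfrac12,\qquad \frac2h\|F-F_h\|_h=\vartheta_h. \tag{8}$$

**Lemma 6.** *Let $F$ be $V$-valued, let $\nu$ be a finite Borel measure on $[0,T]\times H$, and let $\varepsilon>0$. There is an $h$-admissible $G$ with $\frac2h\int\|F_h-G\|_h\,d\nu<\varepsilon$.*

*Proof.* By separability, $F_h$ can be approximated in $L^1(\nu;V)$ by finite sums $\sum_j1_{B_j}v_j$, with disjoint Borel sets $B_j$ and $\|v_j\|_h\le\frac12$. By inner regularity we may take the $B_j$ compact. The functions $g_j=(1-N\operatorname{dist}(\cdot,B_j))_+$ have disjoint supports for large $N$. They converge boundedly to $1_{B_j}$ as $N\to\infty$. ∎

## 3. The mild form of the equation

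The following notion covers both solutions of (1) and killed processes.

A *mild flow* on $[s,T]$ consists of a probability measure $\zeta$ on $H$, a subprobability kernel $\pi_r(dx,dv)$ on $H\times V$ with first marginal $\mu_r$, and a nonnegative kernel $\kappa_r(dx)$ on $H$. We require
$$\int_s^T\Big(\int\|v\|_T\,d\pi_r+\kappa_r(H)\Big)dr<\infty. \tag{9}$$
We also require that, for a.e. $t$, every bounded Borel $\phi$ satisfies
$$\int\phi\,d\mu_t=\int R_{t-s}\phi\,d\zeta+\int_s^t\Big(\int\partial_vR_{t-r}\phi(x)\,d\pi_r-\int R_{t-r}\phi\,d\kappa_r\Big)dr. \tag{10}$$
By (9) and Tonelli's theorem, a.e. $t$ satisfies
$$\int_s^t\!\!\int|\Lambda_{t-r}v|\,d\pi_r\,dr<\infty, \tag{11}$$
and for such $t$ the integrals in (10) converge absolutely.

**Lemma 7.**

**(a)** *Let $F$ be $V$-valued and let $\mu$ be a solution with $\int\|F\|_T\,d\mu<\infty$. Let $\pi_r$ be the image of $\mu_r$ under $x\mapsto(x,F(r,x))$, and let $\kappa=0$. These data and the initial law form a mild flow on $[0,T]$.*

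**(b)** *Let $X$ have a $V$-valued drift $b$ on $[s,T]$. Let $\vartheta\ge0$ be progressively measurable with a.s. integrable paths, and put $\chi_r=\exp(-\int_s^r\vartheta)$. Assume $\mathbb E\int_s^T\chi_r\|b_r\|_T\,dr<\infty$. Then*
$$\zeta=\operatorname{Law}(X_s),\qquad \pi_r(B)=\mathbb E[\chi_r1_B(X_r,b_r)],\qquad \kappa_r(B)=\mathbb E[\chi_r\vartheta_r1_B(X_r)]$$
*form a mild flow. If $\phi=R_h\psi$ with $0<h\le T$ and $\psi$ bounded Borel, then (10) holds for every $t$.*

*Proof.* Fix a countable additive group $\mathcal G\subset D((A^*)^2)$ that is dense in $H$. If $t$ satisfies (11), the set of $\phi$ satisfying (10) is a vector space. It is closed under bounded pointwise convergence, by (6) and dominated convergence. Real trigonometric polynomials with frequencies in $\mathcal G$ form an algebra generating the Borel $\sigma$-field. By the monotone class theorem, it suffices to prove (10) for $\phi=E_\ell$ with $\ell\in\mathcal G$.

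(a) The null set in (1) depends on the test function, so some care is needed. Let $t\in(0,T)$ satisfy (11) and be a Lebesgue point of all the functions
$$r\mapsto\int E_\ell\,d\mu_r\quad(\ell\in\mathcal G),\qquad r\mapsto\mu_r(|x|>N)\quad(N\in\mathbb N).$$
Almost every $t$ qualifies.

By (7), the function $u(r,\cdot)=R_{t-r}E_\ell$ on $[0,t]$ extends to a test function on $[0,T]$. For $r<t$ it satisfies $L_0u=\partial_{F}R_{t-r}E_\ell$. Hence, for a.e. $\tau<t$,
$$\int u(\tau,\cdot)\,d\mu_\tau=\int R_tE_\ell\,d\zeta+\int_0^\tau\!\!\int\partial_vR_{t-r}E_\ell(x)\,d\pi_r\,dr .$$
Average over $\tau\in(t-\delta,t)$ and let $\delta\to0$. The right side tends to the right side of (10).

On the left, $|u(\tau,x)-E_\ell(x)|\le\min\{2,\,c(t-\tau)(1+|x|)\}$. Therefore, for every $N$,
$$\limsup_{\delta\to0}\frac1\delta\int_{t-\delta}^t\!\int|u(\tau,\cdot)-E_\ell|\,d\mu_\tau\,d\tau\le2\mu_t(|x|>N).$$
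Letting $N\to\infty$ shows that the averaged left side tends to $\int E_\ell\,d\mu_t$.

(b) Condition (9) holds because $\int_s^T\chi_r\vartheta_r\,dr=1-\chi_T\le1$. Fix $t$ and $\ell\in D$. By (4), the process $\langle X_r,S^*_{t-r}\ell\rangle$, $r\in[s,t]$, has a continuous modification $Y$ with
$$dY_r=\langle b_r,S^*_{t-r}\ell\rangle\,dr+\langle\sqrt CS^*_{t-r}\ell,dW_r\rangle .$$
Apply Itô's formula to $\chi_r\exp(iY_r-\frac12\langle Q_{t-r}\ell,\ell\rangle)$ and take expectations. The stochastic integral has a bounded integrand. By (7) we obtain (10) for $E_\ell$, provided that
$$\mathbb E\int_s^t\chi_r|\langle b_r,S^*_{t-r}\ell\rangle|\,dr<\infty .$$
This proviso holds under (11), which proves the first claim.

By (5), the proviso holds for every $t$ when $\ell\in S_h^*D$. So (10) holds for every $t$ when $\phi=R_hE_\ell$ with $\ell\in\mathcal G$. Since $|\partial_vR_{t-r}R_h\psi|\le h^{-1}\|v\|_T\|\psi\|_\infty$, the monotone class argument applied to $\psi$ proves the second claim. ∎

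## 4. The dual estimate

**Proposition 8.** *Let $t,h\in(0,T]$, let $G$ be $h$-admissible, and let $\psi$ be Borel with $|\psi|\le1$. There is a Borel function $u:[0,t]\times H\to[-1,1]$ with the following property. For every $s\le t$ and every mild flow on $[s,T]$ that satisfies (10) at time $t$ with $\phi=R_h\psi$,*
$$\Big|\int R_h\psi\,d\mu_t-\int u_s\,d\zeta\Big|\le\int_s^t\Big(\frac2h\int\|v-G(r,x)\|_h\,d\pi_r+\kappa_r(H)\Big)dr. \tag{12}$$

*Proof.* **Step 1: construction.** Write $G=\sum_jg_jv_j$. For a bounded Borel function $f$ on $[0,t]\times H$ and $v\in V$, put
$$u_s(x)=R_{t+h-s}\psi(x)+\int_s^tR_{r-s}f_r(x)\,dr,$$
$$w_s(x;v)=\partial_vR_{t+h-s}\psi(x)+\int_s^t\partial_vR_{r-s}f_r(x)\,dr .$$
We choose $f$ so that
$$f_s(x)=w_s(x;G(s,x)). \tag{13}$$
To see that this is possible, let $\Gamma(r)=\sum_j\|g_j\|_\infty|\Lambda_rv_j|$, which is integrable on $(0,T)$. By (6), the right side of (13) defines an affine map of the space of bounded Borel functions into itself. In the norm $\sup_{s,x}e^{-a(t-s)}|f_s(x)|$, its Lipschitz constant is at most $\int_0^Te^{-ar}\Gamma(r)\,dr$. This is less than $1$ for large $a$, so there is a fixed point.

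**Step 2: duality.** Apply (10) at time $t$ to $R_h\psi$. Also apply it at a.e. time $\tau\in(s,t)$ to $f_\tau$, and integrate in $\tau$. Fubini's theorem applies by (9), since $\int_r^t|\Lambda_{\tau-r}v|\,d\tau\le\|v\|_T$. Adding the two identities gives
$$\int R_h\psi\,d\mu_t+\int_s^t\!\!\int f_\tau\,d\mu_\tau\,d\tau=\int u_s\,d\zeta+\int_s^t\Big(\int w_r(x;v)\,d\pi_r-\int u_r\,d\kappa_r\Big)dr .$$
By (13) and linearity in $v$,
$$\int R_h\psi\,d\mu_t-\int u_s\,d\zeta=\int_s^t\Big(\int w_r\big(x;v-G(r,x)\big)\,d\pi_r-\int u_r\,d\kappa_r\Big)dr. \tag{14}$$

**Step 3: $|u|\le1$.** Fix $(s,x)$. Let $Z$ be a progressively measurable version of $\int_s^\tau S_{\tau-r}\sqrt C\,dW_r$, and consider
$$X_\tau=S_{\tau-s}x+Z_\tau+\sum_j\int_s^\tau g_j(r,X_r)\,S_{\tau-r}v_j\,dr .$$
The $g_j$ are bounded and Lipschitz, and $\int_0^T|S_rv_j|\,dr<\infty$. Pathwise Picard iteration for the last term, in an exponentially weighted supremum norm, therefore gives a progressively measurable solution.

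This process has drift $G(r,X_r)$. Apply Lemma 7(b) with $\vartheta=0$. The right side of (14) vanishes for the resulting flow, so $u_s(x)=\mathbb E\,R_h\psi(X_t)\in[-1,1]$.

**Step 4: the gradient bound.** Let $M=\|f\|_\infty<\infty$. If $s+h\le t$, then (6) and Fubini's theorem give
$$w_s(x;v)=\partial_vR_hu_{s+h}(x)+\int_s^{s+h}\partial_vR_{r-s}f_r(x)\,dr .$$
By Step 3, (6) and (5),
$$|w_s(x;v)|\le|\Lambda_hv|+M\|v\|_h\le\Big(\frac1h+M\Big)\|v\|_h .$$
If $s+h>t$, the same bound follows from the definition of $w$, because $|\Lambda_{t+h-s}v|\le|\Lambda_hv|$.

Now take $v=G(s,x)$. By (13) and admissibility, $M\le\frac12(\frac1h+M)$, so $M\le1/h$. Hence
$$|w_s(x;v)|\le\frac2h\|v\|_h\qquad\text{for all }s,x,v .$$
Inserting this bound and $|u|\le1$ in (14) proves (12). ∎

## 5. Proofs of the uniqueness results

### Proof of Theorem 1

Put $\nu=\mu^1+\mu^2$. We may assume that the lower limit is finite. Then $\int\|F\|_T\,d\nu<\infty$ by (5). After setting $F=0$ on a $\nu$-null set, $F$ is $V$-valued.

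By Lemma 7(a), for a.e. $t$ both solutions satisfy (10) for all bounded Borel $\phi$. Fix such a $t$ and a continuous $\psi$ with $|\psi|\le1$.

Given $h$ and $\varepsilon$, choose $G$ by Lemma 6. Apply Proposition 8 to both solutions, with the same function $u$, and subtract. By (8),
$$\Big|\int R_h\psi\,d(\mu^1_t-\mu^2_t)\Big|\le\|\zeta^1-\zeta^2\|_{TV}+\int\vartheta_h\,d\nu+\varepsilon .$$
Let $\varepsilon\to0$, and then let $h\to0$ along a sequence realizing the lower limit. Since $S_hx\to x$ and $\operatorname{Tr}Q_h\to0$, we have $R_h\psi\to\psi$ boundedly and pointwise. Taking the supremum over $\psi$ finishes the proof. ∎

### Proof of Corollary 2

(b) By (3), $\|F\|_h\le\sum_jp_jh^{1/p_j}\rho_j$. Put $n_j=(2Jp_jh^{1/p_j})^{-1}$. Then
$$(2\|F\|_h-1)_+\le\frac1J\sum_j\Big(\frac{\rho_j}{n_j}-1\Big)_+ .$$
Consequently, for every finite measure $\nu$ on $[0,T]\times H$,
$$\int\vartheta_h\,d\nu\le\sum_j(2Jp_j)^{p_j}\,n_j^{p_j-1}\int_{n_j}^\infty\nu(\rho_j>z)\,dz. \tag{15}$$
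If $\nu(\rho_j>z)=o(z^{-p_j})$ for all $j$, the right side tends to $0$ as $h\to0$. Apply Theorem 1.

(a) Take $J=1$ and $\rho_1=c|F|$ in (b). If $|F|\in L^p(\mu)$, then $n^p\mu(|F|>n)\le\int_{|F|>n}|F|^p\,d\mu\to0$. If $C^{-1}\in L(H)$, put $M=\sup_{r\le T}\|S_r\|$. Then
$$t|S_t^*\ell|^2\le M^2\int_0^t|S_r^*\ell|^2dr\le M^2\|C^{-1}\|\langle Q_t\ell,\ell\rangle ,$$
so $k(t)\le M\|C^{-1}\|^{1/2}t^{-1/2}$.

(c) Let $\mu^1\ne\mu^2$ be solutions with the same initial law, and put $\nu=\mu^1+\mu^2$. We have $\|F\|_h\le K(h)|F|$. Put $n(h)=1/(2K(h))$. By Theorem 1 there are $\delta,h_0>0$ such that
$$\int(|F|-n(h))_+\,d\nu\ge\delta\,h\,n(h),\qquad 0<h\le h_0 .$$
Since $k>0$ near $0$, we may decrease $h_0$ so that $n$ is a decreasing bijection from $(0,h_0]$ onto an interval $[n_0,\infty)$. Denote its inverse by $h(z)$. Then
$$\begin{aligned}\int|F|^q\,d\nu&=q(q-1)\int_0^\infty z^{q-2}\int(|F|-z)_+\,d\nu\,dz\\ &\ge\delta(q-1)\int_{n_0}^\infty qz^{q-1}h(z)\,dz\\&=\delta(q-1)\int_0^{h_0}\big(n(h)^q-n_0^q\big)\,dh=\infty .\end{aligned}$$
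So $|F|$ cannot belong to both $L^q(\mu^1)$ and $L^q(\mu^2)$. ∎

### Proof of Theorem 4

Let $X^1,X^2$ be solutions in the stated class with initial law $\zeta$. Put $b^i_r=F(r,X^i_r)$ and $\Theta^i_h=\int_0^T\vartheta_h(r,X^i_r)\,dr$.

By (5), the event $\{\Theta_h^i=\infty\}$ equals $\{\int_0^T\|b^i_r\|_T\,dr=\infty\}$ for every $h$. It therefore has probability zero, and we may take $F$ to be $V$-valued.

Fix $h$, and define $\chi^i$ using the rate $\vartheta_h(r,X_r^i)$. We have
$$\|b^i_r\|_h\le\tfrac12+\tfrac h2\vartheta_h(r,X^i_r),\qquad\int_0^T\chi^i_r\,\vartheta_h(r,X^i_r)\,dr=1-e^{-\Theta^i_h}.$$
Hence Lemma 7(b) applies.

Choose $G$ by Lemma 6 for $\nu=(\operatorname{Law}X^1_r+\operatorname{Law}X^2_r)\,dr$. For any $t\in(0,T]$ and continuous $\psi$ with $|\psi|\le1$, Proposition 8 and (8) give
$$\Big|\mathbb E[\chi^i_tR_h\psi(X^i_t)]-\int u_0\,d\zeta\Big|\le2\,\mathbb E\big[1-e^{-\Theta_h^i}\big]+\varepsilon .$$
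Removing the factor $\chi_t^i$ changes the expectation by at most $\mathbb E[1-e^{-\Theta_h^i}]$. Subtracting and letting $\varepsilon\to0$, we get
$$\big|\mathbb E\,R_h\psi(X^1_t)-\mathbb E\,R_h\psi(X^2_t)\big|\le3\sum_{i=1}^2\mathbb E\big[1-e^{-\Theta_h^i}\big].$$
The right side tends to $0$ as $h\to0$. So $X^1_t$ and $X^2_t$ have the same law for every $t$. The same proof works on any interval $[s,T]$.

We finish by the usual conditioning argument (cf. [8, Theorem 4.4.2]). Suppose that $(X^i_{t_1},\dots,X^i_{t_n})$, with $t_1<\dots<t_n$, has the same law for $i=1,2$. Condition both processes on this vector lying in a Borel set of positive probability. The conditioned processes are mild solutions on $[t_n,T]$ with the same initial law, and they still satisfy the hypothesis. Their laws at any later time therefore agree. Induction on $n$ gives equality of all finite-dimensional distributions.

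The sufficient conditions follow by applying (15), path by path, to the image of Lebesgue measure under $t\mapsto(t,X_t)$. ∎

## 6. Proof of Theorem 3

Put $t_n=2^{-n}T$ and $I_n=(t_{n+1},t_n]$ for $n\ge0$. Both constructions are modelled on a Bessel process, which can leave the origin on either side [9]. Here the sign is passed from one linear functional to another as the time scale grows.

### Part (a)

By definition, $k(t)=\sup\{|S_t^*\ell|:\ell\in D,\ \langle Q_t\ell,\ell\rangle\le1\}$. Choose $\ell_n\in D$ with $\langle Q_{t_n}\ell_n,\ell_n\rangle\le1$ such that $z_n=S^*_{t_n}\ell_n$ satisfies $|z_n|\ge\frac c2t_n^{-\theta}$. Changing signs successively, we may assume $\langle z_n,z_{n+1}\rangle\ge0$.

Put $a_n=(n+1)z_n/|z_n|^2$ and $a_{-1}=0$. Let $y$ be the continuous path that is affine on each $I_n$ and has $y(t_n)=a_{n-1}+a_n$. Then $y(0+)=0$, and on $I_n$
$$\langle y(t),z_n\rangle\ge n+1,\qquad|\dot y(t)|\le c_1(n+1)\,t^{-1/p}. \tag{16}$$
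The first inequality holds because it holds at both endpoints.

Let $\sigma(z)=\max(-1,\min(z,1))$. Define $F(0,\cdot)=0$ and
$$F(t,x)=\sigma\big(\langle x,S^*_{t_n-t}\ell_n\rangle\big)\,S_t\dot y(t),\qquad t\in I_n .$$
This drift satisfies the asserted bound. On each $[t_n,T]$ it is bounded and uniformly Lipschitz in $x$.

Let $Z_t$ be a progressively measurable version of $\int_0^tS_{t-r}\sqrt C\,dW_r$. For $t\le t_n$, the process $\langle Z_t,S^*_{t_n-t}\ell_n\rangle$ is a modification of the continuous martingale
$$M^n_t=\int_0^t\langle\sqrt CS^*_{t_n-r}\ell_n,dW_r\rangle,\qquad \mathbb E|M^n_{t_n}|^2\le1 .$$
Doob's inequality gives $\mathbb P(\sup_t|M^n_t|>n)\le n^{-2}$. By the Borel–Cantelli lemma, there is an a.s. finite $N$ such that $\sup_t|M_t^n|\le n$ for all $n\ge N$.

By (16), for each $t\in I_n$, almost surely on $\{N\le n\}$,
$$\pm\big\langle Z_t\pm S_ty(t),\,S^*_{t_n-t}\ell_n\big\rangle=\pm M^n_t+\langle y(t),z_n\rangle\ge1. \tag{17}$$
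Thus, almost surely, $F(t,Z_t\pm S_ty(t))=\pm S_t\dot y(t)$ for a.e. $t\le t_N$.

Define $U^{\pm,n}_t=\pm S_ty(t)$ for $t\le t_n$. For $t\ge t_n$, let $U^{\pm,n}$ be the unique solution of
$$U_t=\pm S_ty(t_n)+\int_{t_n}^tS_{t-r}F(r,Z_r+U_r)\,dr .$$
These processes are continuous and adapted. By the preceding paragraph and uniqueness for this Lipschitz equation, $U^{\pm,n}=U^{\pm,N}$ for all $n\ge N$. Hence $X^\pm=Z+\lim_nU^{\pm,n}$ are adapted mild solutions starting at $0$.

Their second moments are bounded, because $\sup_x|F(\cdot,x)|$ is integrable in time. By Itô's formula, their marginals $\mu^\pm_t$ solve (1).

If $\mathbb P(N\le n)>\frac12$ and $t\in I_n$, then (17) shows that $\mu_t^+$ and $\mu_t^-$ give mass greater than $\frac12$ to disjoint half-spaces. So $\mu^+\ne\mu^-$.

Finally, $|F|\in L^q(\mu^\pm)$ for all $q<p$. Together with Corollary 2(a), this proves the last assertion of part (a). ∎

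### Part (b)

The eigenvalues of $Q_t$ are $q_j(t)=c_j\int_0^te^{-2\lambda_jr}dr$. Each $q_j$ is increasing and concave with $q_j(0)=0$, and
$$k(t)=\sup_je^{-\lambda_jt}q_j(t)^{-1/2}.$$

**Step 1: a moving direction.** For each $n$ choose an index $j=j(n)$ with
$$e^{-\lambda_jt_{n+1}}q_j(t_{n+1})^{-1/2}\ge\tfrac12k(t_{n+1}).$$
On $[t_{n+1},t_n]$, let the unit vector $\omega(t)$ move at constant speed along a quarter circle from $e_{j(n+1)}$ to $e_{j(n)}$. If the two indices coincide, let it stay constant. Then $|\dot\omega(t)|\le\pi/t$. Put
$$m(t)=Q_t^{1/2}\omega(t),\qquad v(t)=\dot m(t)-Am(t),$$
using left derivatives at the points $t_n$.

For $t\in I_n$, only the coordinates $j\in\{j(n),j(n+1)\}$ can be nonzero. Each such index was chosen at a time $\tau$ with $\tau\le t\le4\tau$. By concavity of $q_j$ and monotonicity of $k$,
$$0\le\frac{\dot q_j(t)}{q_j(t)}\le\frac1t,\qquad \sqrt{q_j(t)}\le2\sqrt{q_j(\tau)}\le\frac{4e^{-\lambda_j\tau}}{k(t)} .$$
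Therefore
$$|\langle v(t),e_j\rangle|\le\sqrt{q_j(t)}\Big(\frac\pi t+\frac1{2t}+\lambda_j\Big)\le\frac{16(1+\lambda_j\tau)e^{-\lambda_j\tau}}{t\,k(t)},$$
and so
$$|v(t)|\le\frac{32}{t\,k(t)}. \tag{18}$$

**Step 2: the measures and the drift.** Under $N_t$, the variable $\xi_t(x)=\langle x,Q_t^{-1/2}\omega(t)\rangle$ has the standard normal law $\mathcal N$.

Let $g_+(z)=c_0e^{-1/z}1_{z>0}$, normalized by $\int g_+\,d\mathcal N=1$, and let $g_-(z)=g_+(-z)$. Put $\eta(z)=\operatorname{sign}(z)/z^2$, with $\eta(0)=0$. The functions $g_\pm$ are smooth and bounded, and both satisfy $g_\pm'=\eta g_\pm$. Define, for $t>0$,
$$\mu_t^\pm=g_\pm(\xi_t)\,N_t,\qquad F(t,x)=\eta(\xi_t(x))\,v(t).$$
Clearly $\mu_t^+\perp\mu_t^-$. Since $\int|\eta|^qg_\pm\,d\mathcal N<\infty$ for all finite $q$, (18) gives the asserted moment bounds. In particular $|F|\in L^1(\mu^\pm)$.

If $k(t)\ge ct^{-\theta}$, then $|v(t)|\le c_1t^{-1/p}$. Hence
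$$\mu^\pm(|F|>n)\le\int\Big(\frac{c_1|\eta|}{n}\Big)^pg_\pm\,d\mathcal N=O(n^{-p}).$$

**Step 3: verification of (1).** Fix a sign and drop it from the notation. Put
$$\Psi(\alpha)=e^{\alpha^2/2}\int e^{i\alpha z}g(z)\,\mathcal N(dz).$$
Gaussian integration by parts gives
$$\Psi'(\alpha)=e^{\alpha^2/2}\int ie^{i\alpha z}g'(z)\,\mathcal N(dz).$$

For $\ell\in H$ put $\alpha=\langle m(t),\ell\rangle$ and $P=e^{-\frac12\langle Q_t\ell,\ell\rangle}$. Under $N_t$, the variable $\langle x,\ell\rangle-\alpha\xi_t(x)$ is independent of $\xi_t$ and has variance $\langle Q_t\ell,\ell\rangle-\alpha^2$. Using $g'=\eta g$, we obtain
$$\int E_\ell\,d\mu_t=P\,\Psi(\alpha),\qquad\int i\langle F,\ell\rangle E_\ell\,d\mu_t=P\,\langle v,\ell\rangle\Psi'(\alpha). \tag{19}$$
Differentiating the first identity with respect to $\ell$ in a direction $y\in H$ gives
$$\int i\langle x,y\rangle E_\ell\,d\mu_t=P\big(-\langle Q_t\ell,y\rangle\Psi(\alpha)+\langle m,y\rangle\Psi'(\alpha)\big). \tag{20}$$

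Now let $\ell\in C^1([0,T];D)$ and take $y=\dot\ell+A^*\ell$. Since $\dot q_j=c_j-2\lambda_jq_j$ and $\dot m=Am+v$, away from the points $t_n$ we have
$$\frac d{dt}\langle Q_t\ell,\ell\rangle=\langle C\ell,\ell\rangle+2\langle Q_t\ell,y\rangle,\qquad \dot\alpha=\langle v,\ell\rangle+\langle m,y\rangle .$$
Differentiating $P\Psi(\alpha)$ in $t$ and comparing with (19) and (20) yields
$$\frac d{dt}\int E_{\ell(t)}\,d\mu_t=\int\Big(-\tfrac12\langle C\ell,\ell\rangle+i\langle x,\dot\ell+A^*\ell\rangle+i\langle F,\ell\rangle\Big)E_{\ell(t)}\,d\mu_t .$$

Thus, for every test function $u$, the map $t\mapsto\int u(t,\cdot)\,d\mu_t$ is continuous on $(0,T]$. It is piecewise $C^1$ on compact subintervals, with derivative $\int L_0u\,d\mu_t$.

Finally, $\int|x|^2d\mu_t\le c_0\operatorname{Tr}Q_t$, which is bounded and tends to $0$ as $t\to0$. Together with $|F|\in L^1(\mu)$, this gives $L_0u\in L^1(\mu)$ and $\int u(t,\cdot)\,d\mu_t\to u(0,0)$. So (1) holds with $\zeta=\delta_0$. ∎

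## References

1. V. I. Bogachev, G. Da Prato, M. Röckner, *Uniqueness for solutions of Fokker–Planck equations on infinite dimensional spaces*, Comm. Partial Differential Equations 36 (2011), 925–939; arXiv:1003.4117.
2. V. I. Bogachev, G. Da Prato, M. Röckner, S. V. Shaposhnikov, *An analytic approach to infinite-dimensional continuity and Fokker–Planck–Kolmogorov equations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 983–1023; arXiv:1305.7348.
3. A. Porretta, *Weak solutions to Fokker–Planck equations and mean field games*, Arch. Ration. Mech. Anal. 216 (2015), 1–62.
4. R. S. Liptser, A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed., Springer, 2001.
5. M. C. Kunze, *Perturbation of strong Feller semigroups and well-posedness of semilinear stochastic equations on Banach spaces*, arXiv:1101.2369.
6. F. Bertacco, C. Orrieri, L. Scarpa, *Weak uniqueness by noise for singular stochastic PDEs*, arXiv:2308.01642.
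7. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, Cambridge University Press, 1992.
8. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
9. A. S. Cherny, *On the strong and weak solutions of stochastic differential equations governing Bessel processes*, Stochastics Stochastics Rep. 70 (2000), 213–219.
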